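\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Sh}{\mathcal S}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathbf m}
\newcommand{\ba}{\mathbf a}
\newcommand{\F}{\mathsf F}
\DeclareMathOperator{\ch}{ch}
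\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bun}{Bun}

\title{Parabolic Lusztig varieties and affine Kazhdan--Lusztig theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abreu and Nigro proposed to study a Hessenberg variety by forgetting the subspaces of a flag one at a time, and asked which supports and local systems the decomposition theorem produces. We determine both. The supports are codominant, as they conjectured. The simple summands correspond to Kazhdan--Lusztig basis elements of the spherical module of an affine Hecke algebra, and separating a summand into its support and its local system is Steinberg's tensor product factorization. This gives a formula for the intersection cohomology of every codominant parabolic Lusztig variety in these flag varieties. It also shows that the ungraded codominant case of their positivity conjecture is equivalent to a statement about the affine $W$-graph, and proves positivity and unimodality for partitions with parts at most four. For arbitrary permutations, we express the singularities at generating flags by inverse Kazhdan--Lusztig polynomials. The general positivity conjectures remain open.
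\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Positivity questions about characters of the Hecke algebra of $S_n$ are questions about monodromy. For $w\in S_n$, let $\Y_w$ be the variety of pairs $(X,V_\bullet)$, with $X\in GL_n$ and $V_\bullet$ a complete flag in $V=\C^n$, such that
\[
\dim (XV_i\cap V_j)\geq |\{k\leq i: w(k)\leq j\}|\qquad\text{for all } i,j.
\]
Monodromy gives an action of $S_n$ on the intersection cohomology of the general fiber $\Y_w(X)$. By a theorem of Lusztig, its graded Frobenius character records the character values of the Kazhdan--Lusztig element $C'_w$. Haiman \cite{Haiman} conjectured that this symmetric function is $h$-positive.

For codominant $w$, the fiber is a Hessenberg variety, and the character is $\omega$ of a chromatic quasisymmetric function \cite{SW,BC,GP}. In that case positivity was proved at $q=1$ by Hikita \cite{Hikita}, and a proof in every degree is given in \cite{OpenAI}. For general $w$, McNulty proved it for hook shapes \cite{McN} and checked it for $n\leq 10$ \cite{McN10}.

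Abreu and Nigro \cite{AN} proposed a geometric approach to these questions. For $0\leq d\leq n$, let $\B_d$ be the variety of flags $V_1\subset\dots\subset V_d$ with $\dim V_i=i$. Let ${}^dS_n$ be the set of permutations in which the values $d+1,\dots,n$ appear in increasing order; in their notation this is ${}^JS_n$ for $J=\{d+1,\dots,n-1\}$. For $z\in{}^dS_n$, the \emph{parabolic Lusztig variety} $\Y_{z,d}$ is the image of $\Y_z$ in $GL_n\times \B_d$. Let $t(z)$ be the largest $t\leq n-d$ such that $z$ fixes the last $t$ letters.

They proved that the direct image of $IC(\Y_w)$ on $GL_n\times\B_d$ is a sum of intersection complexes of the $\Y_{z,d}$, with local systems given by representations of $S_{t(z)}$. They conjectured that the local systems produced by a single step $\B_d\to\B_{d-1}$ come from permutation representations \cite[Conjecture 1.8]{AN}. They also asked for the supports, the local systems and the characters in the codominant case, and for the singularities in general \cite[Section 8]{AN}.

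This paper answers the questions about the codominant case, and the question about singularities on a large open set. It does not prove Haiman's conjecture or \cite[Conjecture 1.8]{AN}. We begin with the supports.

\begin{theorem}\label{thm:supports}
If $w$ is codominant, then every simple summand of the direct image of $IC(\Y_w)$ on $GL_n\times\B_d$ has support $\Y_{z,d}$ for a codominant $z\in{}^dS_n$. The same holds for the direct image of $IC(\Y_{w,d'})$, when $d'\geq d$ and $w\in{}^{d'}S_n$ is codominant.
\end{theorem}

The first assertion is \cite[Conjecture 8.4]{AN}. The proof is in Section \ref{sec:supports}. There we also reduce the computation of all codominant local systems to the case of \emph{$d$-shuffles}, by which we mean shuffles of $d,d-1,\dots,1$ with $d+1,\dots,n$.

Let $\Sh_d$ be the set of $d$-shuffles, of all sizes, that end in $1$. The set $\Sh_0$ consists of the empty permutation. Every $d$-shuffle is an element $z\in\Sh_d$ followed by fixed points.

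Put $v=q^{1/2}$ and $[a]=(v^a-v^{-a})/(v-v^{-1})$. Let $\m$ be a Hessenberg function with $\m(1)\geq d$, and let $z\in\Sh_d$. We write $\rho_{z,\m}$ for the graded Frobenius character of the local system supported on $z$, padded by fixed points, in the direct image of the Hessenberg family of $\m$. For $w\in\Sh_d$ and $z\in\Sh_{d-1}$, we define $\rho_{z,w}$ in the same way from the one-step direct image of $IC(\Y_{w,d})$. These gradings are centered at $v^0$.

Our answer uses the spherical module $\M$ of the extended affine Hecke algebra of $GL_N$. It has a Kazhdan--Lusztig basis $M_\kappa$, $\kappa\in\Z^N$, and symmetric functions in $N$ variables act on it on the right. For $\alpha\in\Z_{>0}^d$ and a partition $\nu$, write
\[
(\alpha|\nu)=(\alpha_1,\dots,\alpha_d,\,0,\dots,0,\,\nu_{\ell(\nu)},\dots,\nu_1)\in\Z^N.
\]
We set $M_{(\alpha|\nu)}=0$ if $d+\ell(\nu)>N$. Let $\M_d$ be the span of these elements. Define $\Pi\colon\M_d\to\M_{d+1}$ and $\Sigma\colon\M_d\to\M_{d-1}$ by
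\[
\Pi M_{(\alpha|\nu)}=M_{(\nu_1+1,\alpha\,|\,\nu_2,\nu_3,\dots)},\qquad \Sigma=C'_{w_d}/[N-d]!,
\]
where $w_d$ is the longest permutation of $\{d,\dots,N\}$. We identify $\M_0$ with symmetric functions. For $\m(1)\geq d$, put
\begin{equation}\label{eq:B}
B(\m,d)=\Sigma^{\m(1)-d}\,\Pi\,\Sigma^{\m(2)-\m(1)}\,\Pi\cdots\Sigma^{\m(n)-\m(n-1)}\,\Pi\, M_0\in\M_d.
\end{equation}

Call the pair $(\alpha|\nu)$ \emph{restricted} if, for some $r\geq 0$, the following hold:
\begin{itemize}
\item the set of letters of $\alpha$ is $\{1,\dots,r\}$, and $\nu_1\leq r$;
\item if $1\leq l<r$ and every letter $l$ of $\alpha$ precedes every letter $l+1$, then $l$ is a part of $\nu$.
\end{itemize}
The \emph{size} of the pair is $|\alpha|+|\nu|$.

\begin{theorem}\label{thm:main}
There is a size-preserving bijection $\beta_d$ from $\Sh_d$ to the set of restricted pairs with $\alpha\in\Z_{>0}^d$, such that the following hold for every $N$.
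\begin{enumerate}
\item If $\m(1)\geq d$, then $B(\m,d)=\sum_{z\in\Sh_d}M_{\beta_d(z)}\,\omega(\rho_{z,\m})$.
\item If $d\geq1$ and $w\in\Sh_d$, then $\Sigma M_{\beta_d(w)}=\sum_{z\in\Sh_{d-1}}M_{\beta_{d-1}(z)}\,\omega(\rho_{z,w})$.
\item If $w\in\Sh_d$, then $\omega\ch IH^*(\Y_{w,d}(X))=v^{\ell(w)}\Sigma^dM_{\beta_d(w)}$.
\end{enumerate}
For $N>n$, these identities determine all the characters that appear in them.
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:lattices}, which also gives a recursion for $\beta_d$ and extends (3) to every codominant permutation. This gives an algebraic answer to \cite[Question 8.5]{AN}, and to \cite[Question 8.3]{AN} for the first class of examples singled out there.

\begin{example}
Take $\m=(2,3,4,4)$, the path on four vertices. Then
\begin{align*}
B(\m,2)&=M_{(2,1|1)}+M_{(1,1|\emptyset)}\,e_2,\\
B(\m,1)&=M_{(1|1,1,1)}+[2]\,M_{(1|\emptyset)}\,e_3+M_{(1|1)}\,e_2,\\
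B(\m,0)&=[4]\,e_4+[2]\,e_{3,1}+[2]\,e_{2,2}.
\end{align*}
The supports in the first line are $2341$ and $2134$. Those in the second line are $\mathbb P^3$, its coordinate points and its coordinate lines. This recovers the decomposition in \cite[Example 1.2]{AN}.
\end{example}

We now turn to positivity. The module $\M$ is free over the representation ring of $GL_N$, with a basis $M_\beta$ indexed by the \emph{restricted weights} (Section \ref{sec:affine}). For $1\leq i<N$, write
\begin{equation}\label{eq:E}
C'_{s_i}M_\beta=\sum_{\gamma\text{ restricted}}M_\gamma\,E^i_{\gamma,\beta}.
\end{equation}
The polynomials $E^i_{\gamma,\beta}$ encode the $W$-graph of $\M$. The nontrivial ones are characters of groups $\Ext^1$ between simple modules of the small quantum group (Remark \ref{rem:ext}).

\begin{theorem}\label{thm:equivalence}
The following statements are equivalent.
\begin{enumerate}
\item For all $n\geq d\geq1$ and all codominant $w\in{}^dS_n$, the local systems in the one-step direct image of $IC(\Y_{w,d})$ have $h$-positive characters at $q=1$.
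\item For all $N$, the polynomials $E^i_{\gamma,\beta}$ are $e$-positive.
\end{enumerate}
\end{theorem}

For $N\leq 4$, a dimension count settles the matter. It gives the following case of \cite[Conjecture 8.1]{AN}, together with unimodality.

\begin{theorem}\label{thm:four}
Let $w\in{}^dS_n$ be codominant and let $\lambda_1\leq4$. The coefficient of $h_\lambda$ in $v^{-\ell(w)}\ch IH^*(\Y_{w,d}(X))$ is a nonnegative integer combination of the quantum integers $[a]$.
\end{theorem}

Both theorems are proved in Section \ref{sec:positivity}.

Our last result holds for arbitrary permutations, and involves an affine symmetric group of rank $d$ instead of $N$. If $w\in{}^dS_n$ and $t(w)=0$, then every cycle of $w$ meets $\{1,\dots,d\}$. For $1\leq i\leq d$, let $k_i\geq1$ be minimal with $w^{k_i}(i)\leq d$. Define an extended affine permutation by
\[
\widehat w(i)=d+1-w^{k_i}(i)-d(k_i-1),\qquad \widehat w(i+d)=\widehat w(i)+d.
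\]

\begin{theorem}\label{thm:singularities}
Let $z,w\in{}^dS_n$ satisfy $t(z)=t(w)=0$. At the point given by the permutation matrix $z$ and the standard flag, the local intersection cohomology of $\Y_{w,d}$ has Poincar\'e polynomial equal to the inverse Kazhdan--Lusztig polynomial $Q_{\widehat w,\widehat z}(q)$.
\end{theorem}

For $d=n$ this is the classical identity $P_{z,w}=Q_{w_0w,w_0z}$. The proof is in Section \ref{sec:singularities}.

Several ingredients come from earlier work. The Fourier transform of Hessenberg sheaves is used in \cite{BaCr,PS}. The comparison between nilpotent matrices and lattices is due to Lusztig \cite{L81}. Kato \cite{Kato} realized the chromatic quasisymmetric function by a variety mapping to the affine Grassmannian, which is essentially the case $d=0$ of Theorem \ref{thm:main}(1). The word \eqref{eq:B} is of the kind introduced by Carlsson and Mellit \cite{CM}, and the spherical Kazhdan--Lusztig basis for large $N$ was studied by Knop \cite{Knop}. The local systems for $d=1$ were computed in \cite{AN2}. McNulty \cite{McN} studied the one-step local systems at torus-fixed flags, using a bound on the number of rows similar to the one in Section \ref{sec:positivity}. What is new here is the identification of the individual simple summands for every $d$, and its consequences.

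\section{Preliminaries}

Sheaves have complex coefficients, and intersection complexes are normalized to be perverse. We use the decomposition theorem and the relative hard Lefschetz theorem \cite{BBD}. We identify a semisimple complex with its class in the split Grothendieck group, where a shift is multiplication by a power of $v$. We write $G=GL_n$, $\g=\operatorname{End}(V)$, and $\Sym$ for the ring of symmetric functions over $\Z[v^{\pm1}]$.

\subsection{Parabolic Lusztig varieties}\label{sec:pieces}

Let $\Y_z^\circ\subset\Y_z$ be the open set where all the rank conditions are equalities. We use two facts from \cite{L04}, \cite{He} and \cite[Sections 3, 4 and 7]{AN}.

\begin{enumerate}
\item[(P1)] The images $\Y^\circ_{z,d}$ of the $\Y_z^\circ$, for $z\in{}^dS_n$, are locally closed and partition $G\times\B_d$.
\item[(P2)] The map $\Y_z\to\Y_{z,d}$ is generically a Galois cover with group $S_t$, where $t=t(z)$. Over a general point, the subspaces $V_j$ with $j\leq n-t$ are determined, and $V_{n-t}$ is $X$-stable. The remaining subspaces correspond to an ordering of the eigenvalues of $X$ on $V/V_{n-t}$.
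\end{enumerate}

For $\sigma\vdash t(z)$, let $A_{z,\sigma}$ be the intersection complex of $\Y_{z,d}$ with coefficients in the local system attached to $\sigma$ by (P2). Since $\Y_z$ is irreducible, these complexes are simple and pairwise nonisomorphic. Each of them is a summand of the direct image of $IC(\Y_z)$.

A \emph{Hessenberg function} is a nondecreasing map $\m$ from $\{1,\dots,n\}$ to itself with $\m(i)\geq i$. We set $\m(0)=0$. Its \emph{codominant} permutation $w_\m$ sends $i$ to the largest value at most $\m(i)$ that is not among $w_\m(1),\dots,w_\m(i-1)$. The variety $\Y_{w_\m}$ is the part lying over $G$ of the vector bundle
\[
\Y_\m=\{(X,V_\bullet)\in\g\times\B_n: XV_i\subset V_{\m(i)}\text{ for all }i\}.
\]
Let $K_{\m,d}$ be the direct image on $\g\times\B_d$ of the constant perverse sheaf of $\Y_\m$. Until Section \ref{sec:singularities} we work over $\g$, and $A_{z,\sigma}$ denotes the intermediate extension to $\g\times\B_d$. Statements over $G$ follow by restriction. We write $p_*$ for the direct image along $\B_d\to\B_{d-1}$.

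\subsection{Fourier transform}

Let $\F$ be the Fourier--Sato transform on the trivial bundle $\g\times\B_d\to\B_d$, taken with respect to the trace form \cite{Bry}. It is an equivalence on monodromic complexes. It preserves perversity and $G$-equivariance, and it commutes with $p_*$. It sends the constant perverse sheaf of a subbundle to that of its annihilator. Hence $\F K_{\m,d}$ is the direct image of the constant perverse sheaf of
\begin{equation}\label{eq:perp}
\Y_\m^\perp=\{(\xi,V_\bullet)\in\g\times\B_n:\xi V_{\m(i)}\subset V_{i-1}\text{ for all }i\}.
\end{equation}

\subsection{The affine Grassmannian}\label{sec:affine}

Let $\Gr$ be the set of $\C[[\varpi]]$-lattices in $\C((\varpi))^N$, and let $b_1,\dots,b_N$ be the standard basis. For $\kappa\in\Z^N$, let $L_\kappa$ be the lattice spanned by the $\varpi^{-\kappa_i}b_i$. Put $\Lambda_i=L_{(1^i,0^{N-i})}$ for $0\leq i\leq N$. Let $P_d$ be the stabilizer of $\Lambda_0,\dots,\Lambda_d$, so that $I=P_N$ is an Iwahori subgroup.

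The $L_\kappa$ represent the $I$-orbits in $\Gr$. In the coordinates $x_i(\kappa)=\kappa_i+i/N$, the orbit of $L_\kappa$ has dimension
\begin{equation}\label{eq:length}
\ell(\kappa)=\sum_{i<j}\big\lfloor|x_i(\kappa)-x_j(\kappa)|\big\rfloor.
\end{equation}
An $I$-orbit is dense in its $P_d$-orbit exactly when $\kappa_{d+1}\leq\dots\leq\kappa_N$.

The module $\M$ is the split Grothendieck group of $I$-equivariant semisimple complexes on $\Gr$, and $M_\kappa$ is the intersection complex of the orbit of $L_\kappa$. The right action of symmetric functions is convolution \cite{L83}. In particular, $e_a$ acts through the correspondence of pairs $L\subset L'\subset\varpi^{-1}L$ with $\dim L'/L=a$.

On $P_d$-equivariant complexes, $\Sigma$ is the self-dual direct image along $P_{d-1}\times^{P_d}\Gr\to\Gr$. Let $\pi$ be given by $\pi b_i=b_{i+1}$ for $i<N$ and $\pi b_N=\varpi^{-1}b_1$. Then
\[
\pi\Lambda_i=\Lambda_{i+1},\qquad \pi M_\kappa=M_{(\kappa_N+1,\kappa_1,\dots,\kappa_{N-1})},\qquad \pi C'_{s_i}\pi^{-1}=C'_{s_{i+1}}.
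\]
Thus $\Pi=\pi$ on $\M_d$ when $d<N$.

A weight $\beta$ is \emph{restricted} if $\min_i\beta_i=0$ and the numbers $x_i(\beta)$, once sorted, have all consecutive gaps smaller than $1$. For a dominant weight $\lambda$, let $\beta*\lambda$ be obtained by adding $\lambda_r$ to the entry of $\beta$ with the $r$-th largest $x_i(\beta)$, for every $r$. This operation preserves the relative order of the $x_i$, and every $\kappa$ is uniquely of the form $\beta*\lambda$. The geometric form of Steinberg's tensor product theorem \cite{ABBGM,AR} states that
\begin{equation}\label{eq:steinberg}
M_\beta\, s_\lambda=M_{\beta*\lambda}\qquad\text{for $\beta$ restricted and $\lambda$ dominant.}
\end{equation}

\begin{lemma}\label{lem:restricted}
If $N>d+\ell(\nu)$, then $(\alpha|\nu)$ is a restricted weight if and only if it is a restricted pair. If $N=d+\ell(\nu)$ and $(\alpha|\nu)$ is a restricted pair, then $(\alpha|\nu)-(1^N)$ is a restricted weight.
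\end{lemma}
\begin{proof}
The gap condition says that no value between the smallest and the largest entry is skipped, and that for consecutive values $l$ and $l+1$, some entry $l+1$ precedes some entry $l$. Since the last $N-d$ entries are weakly increasing, that entry $l+1$ must belong to $\alpha$. Conversely, suppose $l+1$ is a letter of $\alpha$. Then the condition for $l$ holds exactly when $l$ is among the last $N-d$ entries, or when it already holds inside $\alpha$. Both assertions follow.
\end{proof}

\section{Codominant supports}\label{sec:supports}

In this section we prove Theorem \ref{thm:supports} by counting orbits on the Fourier dual side. Call $\m$ \emph{$d$-free} if $\m(1)\geq d$. The empty Hessenberg function is $0$-free.

\begin{lemma}\label{lem:shuffles}
We have $w_\m\in{}^dS_n$ if and only if $\m(i)\leq\max(\m(i-1),d)+1$ for all $i$. The permutations $w_\m\in{}^dS_n$ with $\m$ $d$-free are exactly the $d$-shuffles.
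\end{lemma}
\begin{proof}
If the inequality fails at $i$, then $w_\m(i)=\m(i)$ appears before the value $\m(i)-1>d$. If it always holds, then each value $j>d$ is placed at the first $i$ with $\m(i)=j$, so these values appear in increasing order. When $\m$ is also $d$-free, the remaining positions receive $d,d-1,\dots,1$ in turn. Conversely, a $d$-shuffle $w$ equals $w_\m$ for $\m(i)=\max(w(1),\dots,w(i))$.
\end{proof}

Define
\[
\N_d=\{(\xi,V_\bullet)\in\g\times\B_d:\xi\text{ is nilpotent and }\xi V_d=0\}.
\]

\begin{lemma}\label{lem:orbits}
The $G$-orbits in $\N_d$ are indexed by the pairs $(\alpha|\nu)$ of size $n$ with $\alpha\in\Z_{>0}^d$. All stabilizers are connected.
\end{lemma}
\begin{proof}
Choose a basis of $\ker\xi$ adapted both to $V_\bullet$ and to the filtration by the subspaces $\ker\xi\cap\im\xi^l$, and extend it to a Jordan basis. Then $V_i$ is spanned by the kernel vectors of the first $i$ Jordan blocks. Let $\alpha$ list the sizes of the first $d$ blocks, and let $\nu$ list the others.

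This pair determines the orbit. It is also determined by the orbit, because $\alpha_i$ is the largest $l$ with $V_i\cap\im\xi^{l-1}\not\subset V_{i-1}$. Finally, a stabilizer is the group of units of a subalgebra of $\g$, so it is connected.
\end{proof}

\begin{proposition}\label{prop:fourier}
The transform $\F$ is a bijection from the set of $A_{z,\sigma}$, with $z\in S_n$ a $d$-shuffle and $\sigma\vdash t(z)$, to the set of intersection complexes of the orbits in $\N_d$. If $\m$ is $d$-free, then every simple summand of $K_{\m,d}$ is a shift of one of these $A_{z,\sigma}$.
\end{proposition}
\begin{proof}
Let $\m$ be $d$-free. By \eqref{eq:perp}, the complex $\F K_{\m,d}$ is $G$-equivariant, semisimple and supported on $\N_d$. By Lemma \ref{lem:orbits}, its simple summands are shifted intersection complexes of orbits.

By Lemma \ref{lem:shuffles} and (P2), each $A_{z,\sigma}$ in the statement is a summand of such a $K_{\m,d}$. So $\F$ injects the first set into the second.

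An element of $\Sh_d$ of size $s$ is determined by the positions of the values $d,\dots,1$, the last of which is $s$. These positions correspond to a composition of $s$ with $d$ parts. Hence both sets are counted by the pairs consisting of a composition with $d$ parts and a partition, of total size $n$. The injection is therefore a bijection, and the last assertion follows.
\end{proof}

The general case reduces to the $d$-free one. Let $\ba=(a_1\leq\dots\leq a_e)$ satisfy $i\leq a_i\leq d$. For a $(d-e)$-free Hessenberg function $\m$ of size $n-e$, define the Hessenberg function
\[
\ba\m=(a_1,\dots,a_e,\m(1)+e,\dots,\m(n-e)+e).
\]
By Lemma \ref{lem:shuffles}, if $z=w_\m$ is a $(d-e)$-shuffle, then $\ba z:=w_{\ba\m}$ lies in ${}^dS_n$, and $t(\ba z)=t(z)$. Let $\iota_\ba$ be the $\Z[v^{\pm1}]$-linear map with $\iota_\ba A_{z,\sigma}=A_{\ba z,\sigma}$.

\begin{lemma}\label{lem:reduction}
For every $(d-e)$-free $\m$, we have $K_{\ba\m,d}=\iota_\ba K_{\m,d-e}$.
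\end{lemma}
\begin{proof}
By equivariance, we may restrict to the fiber over the standard flag in $\B_d$. Let
\[
Z=\{X\in\g:XV_i\subset V_{a_i}\text{ for }i\leq e\}.
\]
Taking the lower right block gives a linear surjection $X\mapsto\overline X$ from $Z$ to $\operatorname{End}(V/V_e)$. If $X\in Z$, then $XV_e\subset V_d$. So for a complete flag extending the standard one, the condition $XV_{e+i}\subset V_{e+\m(i)}$ is equivalent to $\overline X(V_{e+i}/V_e)\subset V_{e+\m(i)}/V_e$.

Over the standard flags, $\Y_{\ba\m}$ is therefore the base change of $\Y_\m$ along $X\mapsto \overline X$. Hence $K_{\ba\m,d}$ is obtained from $K_{\m,d-e}$ by shifted pullback to $Z$ and extension by zero. This functor preserves simple perverse sheaves. Applying the same base change to the covers in (P2) shows that it sends $A_{z,\sigma}$ to $A_{\ba z,\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:supports}]
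Any Hessenberg function can be written as $\ba\m$, where $\ba$ lists its values smaller than $d$. By Proposition \ref{prop:fourier} and Lemma \ref{lem:reduction}, the simple summands of $K_{\ba\m,d}$ are shifts of the $A_{\ba z,\sigma}$, and each $\ba z$ is codominant. For the second assertion, note that $IC(\Y_{w,d'})$ is itself a summand of the direct image of $IC(\Y_w)$.
\end{proof}

Let $\K_d$ be the free $\Z[v^{\pm1}]$-module on the $A_{z,\sigma}$, where $z$ runs over $d$-shuffles of all sizes. For $z\in\Sh_d$ and $\sigma\vdash t$, write $A_zs_\sigma$ for $A_{z',\sigma}$, where $z'$ is $z$ followed by $t$ fixed points. This makes $\K_d$ a free $\Sym$-module with basis $A_z$, $z\in\Sh_d$. In particular $\K_0=\Sym$. The characters of the introduction are given by
\begin{equation}\label{eq:rho}
K_{\m,d}=\sum_{z\in\Sh_d}A_z\,\rho_{z,\m},\qquad p_*A_w=\sum_{z\in\Sh_{d-1}}A_z\,\rho_{z,w},
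\end{equation}
and, for every codominant $w\in{}^dS_n$, by
\begin{equation}\label{eq:ch}
\ch IH^*(\Y_{w,d}(X))=v^{\ell(w)}\,p_*^d\,IC(\Y_{w,d}).
\end{equation}

Write $\m\oplus a$ for $\m$ followed by $a$ values equal to $n+a$.

\begin{lemma}\label{lem:span}
If $\m$ is $d$-free, then $K_{\m\oplus a,d}=[a]!\,K_{\m,d}\,h_a$. The classes $K_{\m,d}$, with $\m$ $d$-free, span $\K_d\otimes\mathbb Q(v)$.
\end{lemma}
\begin{proof}
Let $\mathcal W$ be the variety of triples $(X,V_\bullet,W)$, where $V_\bullet$ is a flag of length $d$ in $\C^{n+a}$ and $W\supset V_d$ is an $X$-stable subspace of dimension $n$. Restriction to $W$ is a smooth map with connected fibers from $\mathcal W$ to the stack $(\g\times\B_d)/G$. The direct image of the constant perverse sheaf of $\Y_{\m\oplus a}$ on $\mathcal W$ is $[a]!$ times the shifted pullback of $K_{\m,d}$.

Let $\widetilde A$ be the shifted pullback of one summand $A_{z,\sigma}$, and let $z'$ be $z$ followed by $a$ fixed points. By Proposition \ref{prop:fourier}, the support of every summand of $K_{\m\oplus a,d}$ contains points with $X$ regular semisimple. So we may compute the direct image of $\widetilde A$ over that locus. There the map forgetting $W$ is finite, and the direct image is the intersection complex of its generic local system.

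The support of $\widetilde A$ is the closure of the image of $\Y_{z'}$ in $\mathcal W$. By (P2), it is generically the cover of $\Y_{z',d}$ attached to the subgroup $S_{t(z)}\times S_a$. The generic local system is thus induced from this subgroup, with character $s_\sigma h_a$. This proves the first assertion.

Now let $w_\m=z\in\Sh_d$. By (P2), the map $\Y_z\to\Y_{z,d}$ is birational, so
\begin{equation}\label{eq:triangular}
K_{\m,d}\in A_z+\sum_{\ell(y)<\ell(z)}A_y\Sym.
\end{equation}
These classes form a $\Sym$-basis of $\K_d$. By the first assertion, their products with the $h_\lambda$ are scalar multiples of Hessenberg classes. This proves the second assertion.
\end{proof}

\begin{corollary}\label{cor:reduction}
Let $w\in{}^dS_n$ be codominant, with $d\geq1$. Write $w=\ba\overline w$, where $\ba$ lists the values of its Hessenberg function that are smaller than $d$. Then $p_*\iota_\ba=\iota_\ba p_*$ on $\K_{d-e}$. In particular, the one-step local systems of $w$ are those of the $(d-e)$-shuffle $\overline w$.
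\end{corollary}
\begin{proof}
Since the entries of $\ba$ are at most $d-1$, Lemma \ref{lem:reduction} applies to both $d$ and $d-1$. It shows that both maps send $K_{\m,d-e}$ to $K_{\ba\m,d-1}$. These classes span by Lemma \ref{lem:span}.
\end{proof}

\section{From Hessenberg varieties to lattices}\label{sec:lattices}

In this section we prove Theorem \ref{thm:main}. Fix $N\geq1$. For $d\leq N$, let
\[
\Gr_{d,n}=\{L\in\Gr: L\supset\Lambda_d,\ \dim L/\Lambda_0=n\}.
\]
Sending $L$ to the space $L/\Lambda_0$, with the operator $\varpi$ and the flag $\Lambda_\bullet/\Lambda_0$, defines a map $\varphi\colon\Gr_{d,n}\to\N_d/G$.

\begin{lemma}\label{lem:smooth}
The map $\varphi$ is smooth with connected fibers, and its image is the open set where $\dim\ker\xi\leq N$. The shifted pullback of the intersection complex of the orbit $(\alpha|\nu)$ is $M_{(\alpha|\nu)}$.
\end{lemma}
\begin{proof}
The base change of $\varphi$ to $\N_d$ parametrizes the injective linear maps $u\colon V\to\C((\varpi))^N/\Lambda_0$ with $u\xi=\varpi u$ and $u(V_i)=\Lambda_i/\Lambda_0$ for $i\leq d$. The solutions of $u\xi=\varpi u$ are
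\[
u(x)=\sum_{j\geq0}\varpi^{-j-1}\psi(\xi^jx),\qquad\psi\in\operatorname{Hom}(V,\C^N).
\]
Such a map is injective if and only if $\psi$ is injective on $\ker\xi$. In that case the flag condition reads $\psi(V_i)\subset\langle b_1,\dots,b_i\rangle$. So the base change is an open subset of a vector bundle over $\N_d$, and its fiber is nonempty exactly when $\dim\ker\xi\leq N$.

The isomorphism class of $\varphi(L)$ is constant on $I$-orbits. Evaluating at $L_\kappa$ shows that the preimage of the orbit $(\alpha|\nu)$ is the $P_d$-orbit of $L_{(\alpha|\nu)}$, and that it is empty if $d+\ell(\nu)>N$. The last assertion follows.
\end{proof}

Define $\theta\colon\K_d\to\M_d$ by applying $\F$ and then the shifted pullback along $\varphi$. For $d>N$, put $\theta=0$. By Proposition \ref{prop:fourier}, in each size $n<N$ the map $\theta$ is a bijection from the basis $A_{z,\sigma}$ to the basis $M_{(\alpha|\nu)}$. The pair attached to $A_{z,\sigma}$ does not depend on $N$.

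\begin{proposition}\label{prop:theta}
For $x\in\K_d$ and $\m$ $d$-free, we have
\[
\theta(p_*x)=\Sigma\,\theta(x),\qquad\theta(K_{\m,d})=B(\m,d),\qquad\theta(x\,f)=\theta(x)\,\omega(f)\quad(f\in\Sym).
\]
\end{proposition}
\begin{proof}
If $d>N$, then $\F(p_*x)$ is supported where $\dim\ker\xi>N$, so both sides of the first identity vanish. If $d\leq N$, the base change of $\N_d\to\N_{d-1}$ along $\varphi$ is
\[
\{(\Lambda,L):\Lambda_{d-1}\subset\Lambda\subset L\cap\varpi^{-1}\Lambda_0,\ \dim\Lambda/\Lambda_{d-1}=1\}=P_{d-1}\times^{P_d}\Gr_{d,n}.
\]
The first identity follows from proper base change, since $\F$ commutes with $p_*$.

By \eqref{eq:perp} and base change, $\theta(K_{\m,d})$ is the direct image, under $L_\bullet\mapsto L_n$, of the constant perverse sheaf of the smooth variety
\[
\mathcal X_{\m,d}=\{L_0\subset\dots\subset L_n: \dim L_i/L_{i-1}=1,\ L_i=\Lambda_i\text{ for }i\leq d,\ \varpi L_{\m(i)}\subset L_{i-1}\}.
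\]
We prove the second identity by induction on $n$; the case $n=0$ is clear. By the first identity, we may assume that $d=\m(1)$. If $d>N$, both sides vanish. Otherwise the condition $\varpi L_{\m(1)}\subset L_0$ holds automatically. So $\mathcal X_{\m,d}$ is the translate by $\pi$ of $\mathcal X_{\m',d-1}$, where $\m'(i)=\m(i+1)-1$. Hence
\[
\theta(K_{\m,d})=\Pi\, B(\m',d-1)=B(\m,d).
\]

A point of $\mathcal X_{\m\oplus a,d}$ is a point of $\mathcal X_{\m,d}$ together with a flag of length $a$ in $\varpi^{-1}L_n/L_n$. Therefore $\theta(K_{\m\oplus a,d})=[a]!\,\theta(K_{\m,d})\,e_a$. By Lemma \ref{lem:span}, it follows that $\theta(x\,h_a)=\theta(x)\,e_a$ for all $x$. This is the third identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $z\in\Sh_d$, let $\beta_d(z)$ be the pair indexing the orbit attached to $\F A_z$. Then $\theta(A_z)=M_{\beta_d(z)}$. Applying $\theta$ to \eqref{eq:rho} and \eqref{eq:ch} gives the three formulas, by Proposition \ref{prop:theta}. They determine the characters when $N>n$, because $\theta$ is then injective in size $n$.

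It remains to identify the image of the injective map $\beta_d$. Let $z\in\Sh_d$ have size $n$, and take $N>n$. Write $\kappa=\beta_d(z)$ as $\beta*\lambda$, with $\beta$ restricted. Since $\kappa\geq0$ has a zero entry, $\lambda$ is a partition.

We claim that $M_\beta\in\M_d$. The numbers $x_i(\beta)$ and $x_i(\kappa)$ are in the same order, so $\beta_{d+1}\leq\dots\leq\beta_N$. Choose $j>d$ with $\kappa_j=0$. Then $\beta_j=0$. For $i\leq d$ we have $x_i(\kappa)>x_j(\kappa)$, hence $x_i(\beta)>x_j(\beta)$, and this forces $\beta_i\geq1$. This proves the claim.

So $M_\beta=\theta(x)$ for some $x\in\K_d$. By \eqref{eq:steinberg} and Proposition \ref{prop:theta}, we get $A_z=x\,\omega(s_\lambda)$. Since $A_z$ belongs to a $\Sym$-basis, $\lambda$ is empty. Thus $\beta_d(z)$ is restricted.

Conversely, let $\kappa=(\alpha|\nu)$ be restricted of size $n$. Then $M_\kappa=\theta(A_zs_\sigma)$ for some $z\in\Sh_d$ and some $\sigma$. By \eqref{eq:steinberg}, this means $\kappa=\beta_d(z)*\sigma'$, where $\sigma'$ is the conjugate partition. Uniqueness of the factorization gives $\kappa=\beta_d(z)$. Lemma \ref{lem:restricted} completes the proof.
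\end{proof}

\begin{remark}
The bijection can be computed inside $\M$, by induction on the length. Let $z=w_\m\in\Sh_d$ and take $N$ large. By \eqref{eq:triangular}, $\beta_d(z)$ is the only restricted weight that occurs in $B(\m,d)$ and is not $\beta_d(y)$ for some $y$ with $\ell(y)<\ell(z)$.
\end{remark}

\begin{corollary}\label{cor:general}
Let $w=\ba\overline w\in{}^dS_n$ be codominant, as in Corollary \ref{cor:reduction}. Suppose that $\overline w$ is $z\in\Sh_{d-e}$ followed by $t$ fixed points. Then, with $a_0=0$,
\[
\omega\ch IH^*(\Y_{w,d}(X))=v^{\ell(w)}\,\Sigma^{a_1}\Pi\,\Sigma^{a_2-a_1}\Pi\cdots\Sigma^{a_e-a_{e-1}}\Pi\;\Sigma^{d-a_e}\,M_{\beta_{d-e}(z)}\,e_t.
\]
\end{corollary}
\begin{proof}
Let $D$ be the displayed word in $\Sigma$ and $\Pi$. By Lemma \ref{lem:reduction} and Proposition \ref{prop:theta}, the maps $\theta\, p_*^d\,\iota_\ba$ and $D\theta$ both send $K_{\m,d-e}$ to $B(\ba\m,0)$. They agree on $\K_{d-e}$ by Lemma \ref{lem:span}. Now evaluate them at $A_zh_t$ and use \eqref{eq:ch}.
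\end{proof}

\section{Positivity of the one-step local systems}\label{sec:positivity}

In this section we prove Theorems \ref{thm:equivalence} and \ref{thm:four}. By Corollary \ref{cor:reduction} and Proposition \ref{prop:theta}, the characters of the one-step local systems of codominant permutations are the products $\rho_{z,w}h_t$, with $w\in\Sh_d$ and $z\in\Sh_{d-1}$. So statement (1) of Theorem \ref{thm:equivalence} says that all the $\rho_{z,w}$ are $h$-positive at $v=1$.

Recall the $W$-graph of $\M$. If $\kappa_i\leq\kappa_{i+1}$, then $C'_{s_i}M_\kappa=[2]M_\kappa$. Otherwise
\begin{equation}\label{eq:mu}
C'_{s_i}M_\kappa=\sum_{\eta:\ \eta_i\leq\eta_{i+1}}\mu(\eta,\kappa)\,M_\eta,
\end{equation}
where the integers $\mu(\eta,\kappa)$ are the symmetrized leading Kazhdan--Lusztig coefficients.

\begin{proof}[Proof of Theorem \ref{thm:equivalence}]
Assume (1). The rotation $\pi$ translates the set $\{x_i(\kappa)\}$ by $1/N$. So it permutes the $M_\beta$, for $\beta$ restricted, up to powers of $e_N$. After conjugating by a power of $\pi$, we may assume that $i=N-1$. We may also assume that $\beta_{N-1}>\beta_N$, in which case the $E^{N-1}_{\gamma,\beta}$ do not depend on $v$.

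Put $\alpha=\beta+(1^N)$. By the description of the gap condition in Lemma \ref{lem:restricted}, $(\alpha|\emptyset)$ is a restricted pair. So it equals $\beta_N(w)$ for some $w\in\Sh_N$. Theorem \ref{thm:main}(2), with $d=N$, reads
\[
C'_{s_{N-1}}M_\beta\,e_N=\sum_{z\in\Sh_{N-1}}M_{\beta_{N-1}(z)}\,\omega(\rho_{z,w}).
\]
By Lemma \ref{lem:restricted}, each $M_{\beta_{N-1}(z)}$ equals $0$, $M_\gamma$ or $M_\gamma e_N$, with $\gamma$ restricted. Setting $v=1$ shows that each $E^{N-1}_{\gamma,\beta}$ is $e$-positive.

Now assume (2). Let $w\in\Sh_d$ have size $n$, take $N>n$, and set $v=1$. Let $U$ be the real span of the $M_\kappa$ with $\kappa\geq0$ and $|\kappa|=n$. This is a finite-dimensional representation of $S_N$, on which $C'_{s_i}$ acts as $1+s_i$. The elements $M_\beta e_\lambda$ of size $n$, with $\beta$ restricted, form a basis of $U$. By (2), the closed cone that they span is stable under each $1+s_i$.

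The powers of
\[
\frac1{2(N-d)}\sum_{i=d}^{N-1}(1+s_i)
\]
converge to the averaging operator of the permutation group of $\{d,\dots,N\}$. This operator is a positive multiple of $\Sigma$. Hence $\Sigma M_{\beta_d(w)}$ lies in the cone. By Theorem \ref{thm:main}(2), all the $\rho_{z,w}$ are $h$-positive at $v=1$.
\end{proof}

\begin{remark}\label{rem:ext}
The integer $\mu(\eta,\kappa)$ is the dimension of $\Ext^1$ between the corresponding simple perverse sheaves on $\Gr$. By \cite{ABG,ABBGM}, these sheaves correspond to the simple modules of the regular block of Lusztig's quantum group at a root of unity, and convolution corresponds to tensoring with a Frobenius twist.

Suppose that $\beta_i>\beta_{i+1}$ and $\gamma_i\leq\gamma_{i+1}$. Then, up to duality, $E^i_{\gamma,\beta}$ is the character of $SL_N$ on $\Ext^1$ between two simple modules of the small quantum group. Statement (2) says that these representations are direct sums of tensor products of exterior powers of $\C^N$. This interpretation is not used in the proofs.
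\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Take $N=4$. The $e_\lambda$ with $\lambda_1\leq4$ remain linearly independent in four variables, and the others vanish. So Corollary \ref{cor:general} computes the coefficients in question.

Let $R^+$ be the semiring generated by the $[a]$ and the $e_a$. Let $\M_d^+$ be the $R^+$-span of the $M_{\beta_d(z)}$, $z\in\Sh_d$. It suffices to show that $\Pi$ and $\Sigma$ preserve these sets.

Let $\ba=(d+1)$. The maps $\Pi\theta$ and $\theta\iota_\ba$ agree on Hessenberg classes, hence on $\K_d$. Moreover $\ba z\in\Sh_{d+1}$ for $z\in\Sh_d$. So $\Pi M_{\beta_d(z)}=M_{\beta_{d+1}(\ba z)}$.

For $\Sigma$, we may assume that $1\leq d\leq4$. By relative hard Lefschetz, the Schur coefficients of $\rho_{z,w}$ are nonnegative combinations of the $[a]$. Consider a nonzero term $M_\eta=M_{\beta_{d-1}(z)}s_\lambda$ of $\Sigma M_{\beta_d(w)}$. We show that $\lambda_1-\lambda_4\leq1$, which means that $s_\lambda$ is a product of elementary symmetric functions.

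Suppose that $d\leq2$. The entries of $\beta_d(w)$ are at most $d$. The same is true for $\eta$, because $P_{d-1}$ preserves the condition $L\subset\varpi^{-d}\Lambda_0$. The largest entry of $\beta_{d-1}(z)$ is $d-1$, so the largest entry of $\eta$ is $d-1+\lambda_1$. Hence $\lambda_1\leq1$.

Suppose that $d\geq3$. By \eqref{eq:length}, a restricted weight has length at most $\binom N3=4$. Since $\dim P_{d-1}/P_d=4-d\leq1$, we get $\ell(\eta)\leq5$. On the other hand,
\[
\ell(\eta)\geq\sum_{r<r'}(\lambda_r-\lambda_{r'})\geq3(\lambda_1-\lambda_4).
\]
Hence $\lambda_1-\lambda_4\leq1$.
\end{proof}

\begin{example}\label{exa:five}
The dimension count fails for $N=5$. Let $w\in\Sh_5$ be the permutation of size $11$ with $\beta_5(w)=\kappa=(4,1,3,2,1|\emptyset)$, and let
\[
\eta=(4,1,2,2,2)=(2,1,1,1|1)*(2,1,1,1).
\]
The weights $\kappa$ and $\eta$ differ by an affine reflection, and \eqref{eq:length} gives $\ell(\kappa)=9$ and $\ell(\eta)=8$. So $\mu(\eta,\kappa)=1$, and by \eqref{eq:mu}, $M_\eta$ occurs in $C'_{s_4}M_\kappa$.

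Thus the one-step local system $\rho_{z,w}$ with $\beta_4(z)=(2,1,1,1|1)$ contains $s_{4,1}$, and it is not constant. Its $h$-positivity requires it to contain $s_5$ as well. This amounts to a nonzero leading coefficient between $\kappa$ and $(3,2,2,2,2)$, whose lengths differ by nine.
\end{example}

\section{Singularities}\label{sec:singularities}

In this section we prove Theorem \ref{thm:singularities}. Let $\mathcal U\subset G\times\B_d$ be the open set where $V_d$ generates $V$ under $X$. Let $P\subset G$ be the stabilizer of the standard flag in $\B_d$. Let $R\subset P$ be the normal subgroup that acts trivially on $V/V_d$; it is connected and consists of upper triangular matrices.

Let $\Bun$ be the stack of rank $d$ vector bundles on $\mathbb P^1$ with complete flags in the fibers at $0$ and $\infty$. By the Birkhoff decomposition, such a bundle is a sum of line bundles compatible with both flags. The isomorphism classes are indexed by extended affine permutations $u$, and the class $u$ has codimension $\ell(u)$. Their closures are the Schubert varieties of finite codimension. By \cite{KT}, the intersection complex of the closure of $u$ has Poincar\'e polynomial $Q_{u,u'}(q)$ at $u'$.

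For $(X,V_\bullet)\in\mathcal U$, let $a\colon V\to V/V_d$ be the quotient map and put $b=aX$. No eigenvector of $X$ in $V^*$ vanishes on $V_d$, so the pencil $xa-b$ is surjective at every point $x\in\mathbb P^1$. We obtain an exact sequence
\begin{equation}\label{eq:pencil}
0\to\E\to V\otimes\OO\to(V/V_d)\otimes\OO(1)\to0.
\end{equation}
The fibers of $\E$ at $\infty$ and $0$ are $V_d$ and $X^{-1}V_d$. They carry the flags $V_\bullet$ and $X^{-1}V_\bullet$. This defines a map $\Phi\colon\mathcal U/G\to\Bun$.

\begin{lemma}\label{lem:pencil}
The map $\Phi$ is smooth. Over the standard flag, two matrices give isomorphic flagged bundles exactly when they are related by conjugation by $P$ and left multiplication by $R$.
\end{lemma}
\begin{proof}
Consider the open substack of $\Bun$ where $\E$ has degree $d-n$ and $\E^*$ is globally generated. The evaluation map of $\E^*$ gives a canonical exact sequence
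\[
0\to\E\to V'\otimes\OO\to W'\otimes\OO(1)\to0,\qquad V'=H^0(\E^*)^*,\quad W'=H^0(\E^*(-1))^*.
\]
Dualizing \eqref{eq:pencil} and taking sections identifies it with this sequence, also in families. So this open substack parametrizes everywhere surjective pencils $xa-b$ together with flags in $\ker a$ and $\ker b$.

A lift of such a point to $\mathcal U/G$ is an automorphism $X$ of $V'$ that satisfies $aX=b$ and carries the second flag to the first. These automorphisms form a torsor under $R$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singularities}]
Let $u_1,\dots,u_n$ be the standard basis of $V$, and let $X$ be the permutation matrix $u_i\mapsto u_{w(i)}$. For $i\leq d$, put $j_i=w^{k_i}(i)$. The vector
\[
y_i=\sum_{r=0}^{k_i-1}x^{k_i-1-r}\,u_{w^r(i)}
\]
satisfies $(x-X)y_i=x^{k_i}u_i-u_{j_i}\in V_d$. Hence $\E=\bigoplus_i\OO(1-k_i)$, where the $i$-th summand has position $i$ in the flag at $\infty$ and position $j_i$ in the flag at $0$.

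In the periodic lattice chains defined by the two flags, the section $x^{1-k_i}y_i$ has index $i$ at $\infty$ and index $j_i+d(k_i-1)$ at $0$. After reversing the order of the second chain, we see that the Birkhoff class of $\E$ is $\widehat w$.

Every isomorphism class in the image of $\Phi$ is obtained in this way. Indeed, such a class is given by positive integers $k_i$ with sum $n$ and a permutation $i\mapsto j_i$. Number the pairs $(r,i)$ with $0\leq r<k_i$ lexicographically. Define $w(r,i)=(r+1,i)$ for $r<k_i-1$, and $w(k_i-1,i)=(0,j_i)$. Then $w\in{}^dS_n$ and $t(w)=0$, and $w$ has the given data.

Let $B$ be the group of upper triangular matrices. Over the standard flag, $\Y^\circ_{w,d}$ is the set of $P$-conjugates of $BwB$. It is stable under left multiplication by $R$, because $R$ is normal in $P$ and contained in $B$. By Lemma \ref{lem:pencil}, the set $\Y^\circ_{w,d}\cap\mathcal U$ is therefore a union of preimages of isomorphism classes.

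We have just seen that each of these preimages contains a permutation matrix from ${}^dS_n$. By (P1), the only such matrix in $\Y^\circ_{w,d}$ is $w$. So $\Y^\circ_{w,d}\cap\mathcal U$ is exactly the preimage of the class $\widehat w$. It is a nonempty open subset of the irreducible variety $\Y_{w,d}$.

Since $\Phi$ is smooth, the restriction of $IC(\Y_{w,d})$ to $\mathcal U$ is a shifted pullback of the intersection complex of the closure of $\widehat w$. Taking the stalk at $z$ gives $Q_{\widehat w,\widehat z}(q)$.
\end{proof}

\section{Further directions}

\subsection{The bijection}
Our description of $\beta_d$ is recursive. For $d=1$, it sends the cycle $23\cdots k1$ to $(1|1^{k-1})$.

\begin{question}
Find a direct combinatorial description of $\beta_d$ for all $d$.
\end{question}

\subsection{Positivity}
The proof of Theorem \ref{thm:equivalence} recovers every $E^i_{\gamma,\beta}$ from the codominant one-step local systems. So a combinatorial rule for these local systems, as requested in \cite[Question 8.5]{AN}, would give a rule for the whole $W$-graph of the spherical module. Leading coefficients in affine type $A$ are known to be unbounded as the rank grows \cite{SX}. In the other direction, one can hope that quantum groups will help with the positivity conjecture.

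\begin{question}
Are the representations of $SL_N$ in Remark \ref{rem:ext} always direct sums of tensor products of exterior powers?
\end{question}

\subsection{General permutations}
The Fourier transform is available because Hessenberg conditions are linear in $X$. An extension of Theorem \ref{thm:main} to arbitrary permutations, which is what Haiman's conjecture requires, will need a different model.

\end{document}
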